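\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}
\title[Apartments in Grassmannians of spherical buildings]
{Metric characterization of apartments in Grassmannians of spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let ${\mathcal G}$ be a Grassmannian of a spherical building and suppose that its type is invariant under opposition.
We show that the apartments of ${\mathcal G}$ are precisely the images of isometric embeddings of the graph of an apartment in the Grassmann graph.
In fact, a mapping only has to preserve adjacency and opposition, and there is a similar statement for parabolic subspaces (Theorem 1).
As an application, we find all Grassmannians of thick irreducible spherical buildings of rank at least three, defined by one node, whose apartments admit this metric characterization (Theorem 2).
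This solves a problem of Pankov.
His conjecture on half-spin Grassmannians of odd rank turns out to be true over every field except ${\mathbb F}_{2}$ and false over ${\mathbb F}_{2}$.
\end{abstract}

\maketitle

\section{Introduction}
The vertices of a given type in a building $\Delta$ form a {\it Grassmannian} ${\mathcal G}$.
Two of them are {\it adjacent} if they lie in adjacent chambers, and this defines the {\it Grassmann graph} $\Gamma$.
Each apartment of $\Delta$ cuts out an {\it apartment} of ${\mathcal G}$, and all apartments induce the same graph up to isomorphism.
We say that ${\mathcal G}$ is {\it metrically rigid} if every isometric embedding of this graph in $\Gamma$ has an apartment as its image.
The same definitions make sense for simplices of a given type. For chambers, metric rigidity is classical \cite[p. 90]{Brown}.

The problem of finding all metrically rigid Grassmannians of spherical buildings is stated in \cite[Section 1]{Pankov3}.
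The known answers concern the classical types.
\begin{enumerate}
\item[$\bullet$] The Grassmannian of $k$-dimensional subspaces of an $n$-dimensional vector space is metrically rigid if and only if $n=2k$ \cite{Pankov1}.
\item[$\bullet$] Dual polar spaces are metrically rigid. More generally, an isometric copy of the hypercube graph $H_{m}$ in a dual polar graph is an apartment in a parabolic subspace \cite[Theorem 2]{Pankov2}.
\item[$\bullet$] All other polar Grassmannians are metrically rigid \cite[Corollary 1]{KP}.
\item[$\bullet$] The half-spin Grassmannians of type $\textsf{D}_{n}$ are metrically rigid for even $n$. It was conjectured that they are not for odd $n$ \cite{Pankov3}.
\end{enumerate}
Characterizations of apartments in the language of point-line geometries, including some geometries of exceptional type, are given in \cite{CS,CKS,Kasikova1,Kasikova2}.

We prove one statement (Theorem \ref{theorem1}) which contains all the positive results in this list.
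It holds for every spherical building and every set of nodes invariant under opposition.
In particular, it applies to all Grassmannians of types $\textsf{F}_{4}$, $\textsf{E}_{7}$ and $\textsf{E}_{8}$.
Its hypothesis concerns only adjacent and opposite pairs, so it is stronger than \cite[Theorem 2]{Pankov2} even for dual polar spaces.

We then use it to treat the nodes moved by opposition, and so complete the solution of the problem (Theorem \ref{theorem2}).
Invariance under opposition is not necessary for rigidity: the Grassmannian of lines in type $\textsf{E}_{6}$ is always rigid, and two further families are rigid exactly when the field has two elements.

The proof of Theorem \ref{theorem1} takes place in the Euclidean cone over $\Delta$, which is a CAT(0) space.
It rests on an inequality for mappings of Coxeter polytopes to such spaces (Lemma \ref{lemma1}).
For cubes, this is Enflo's inequality \cite{Enflo}, and for regular polygons it is Gromov's Wirtinger inequality \cite{Gromov}.
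Related estimates for finite Coxeter groups acting on Hilbert spaces are due to Kassabov \cite{Kassabov}.
Chao \cite{Chao} obtained inequalities of this kind, with their equality cases, for equivariant copies of Platonic solids, cubes and cross-polytopes in CAT($\kappa$) spaces.
We treat all Coxeter polytopes at once by means of Ptolemy's inequality.
The use of the concave scalar product on a cone is taken from Lang and Schroeder \cite{LS}.

\section{Basics}

\subsection{Coxeter polytopes}
Let $(W,S)$ be a finite Coxeter system acting on a Euclidean space $E$ of dimension $|S|$, with unit simple roots $\alpha_{s}$, $s\in S$.
For $K\subset S$ let $w_{K}$ be the longest element of the subgroup $W_{K}$ generated by $K$. Put $w_{0}=w_{S}$.
The permutation $s\mapsto s^{*}=w_{0}sw_{0}$ of $S$ is called {\it opposition}.

We fix a subset $J\subset S$ meeting every connected component of the diagram, and define $\lambda\in E$ by
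$$\langle\lambda,\alpha_{s}\rangle=1\;\mbox{ for } s\in J,\qquad
\langle\lambda,\alpha_{s}\rangle=0\;\mbox{ for } s\not\in J.$$
The stabilizer of $\lambda$ is $W_{S\setminus J}$.
We regard the orbit $P=W\lambda$ as a graph whose edges are the pairs $\{w\lambda,ws\lambda\}$ with $w\in W$, $s\in J$.
Every edge has Euclidean length $2$.
If $J^{*}=J$ then $w_{0}\lambda=-\lambda$ and $P=-P$.

Every vertex of $P$ together with its neighbours spans $E$.
Indeed, the span of $\lambda$ and its neighbours is invariant under $W_{S\setminus J}$ and contains $\alpha_{s}$ for all $s\in J$.
Hence it is $W$-invariant and contains each irreducible summand of $E$.

\subsection{Buildings and their cones}
Let $\Delta$ be a building of type $(W,S)$, not necessarily thick.
Let ${\mathcal G}$ be the set of its simplices of type $J$.
Two distinct elements of ${\mathcal G}$ are adjacent in $\Gamma$ if they are faces of adjacent chambers.
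The distance in a graph is denoted by $d$.

Let $(Z,\rho)$ be the Euclidean cone over the spherical realization of $\Delta$, with apex $o$.
It is a CAT(0) space \cite[II.10A.4 and II.3.14]{BH}.
The cone over an apartment will be called a {\it flat}.
Each flat is identified with $E$ by a type preserving isometry, a {\it chart}, which is unique up to $W$.
Any two points of $Z$ lie in a common flat.

We identify ${\mathcal G}$ with the set of points of $Z$ which correspond to points of $P$ in charts.
Then the apartments of ${\mathcal G}$ are its intersections with flats, and adjacent elements satisfy $\rho(x,y)=2$.
A retraction of $\Delta$ onto an apartment does not increase $d$.
So every apartment of ${\mathcal G}$ is an isometric copy of the graph $P$ in $\Gamma$.

\subsection{CAT(0) spaces}
In a CAT(0) space, the midpoint $m$ of $x$ and $y$ satisfies
\begin{equation}\label{eq-cn}
\rho(z,m)^{2}\le \tfrac12\rho(z,x)^{2}+\tfrac12\rho(z,y)^{2}-\tfrac14\rho(x,y)^{2}
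\end{equation}
for every $z$. Any four points satisfy Ptolemy's inequality
$$\rho(x,y)\rho(x',y')\le\rho(x,y')\rho(x',y)+\rho(x,x')\rho(y,y').$$
The latter follows from the Euclidean case and the four-point condition \cite[II.1.11]{BH}.

For $x,y\in Z$ and $t\ge 0$ we define $|x|$, $tx$, $\langle x,y\rangle$ and $x+y$ in any flat containing $x$ and $y$.
The choice of flat is irrelevant, since $|x|=\rho(o,x)$,
$$2\langle x,y\rangle=|x|^{2}+|y|^{2}-\rho(x,y)^{2},$$
and $x+y$ is twice the midpoint of $x$ and $y$.
This addition need not be associative. However,
\begin{equation}\label{eq-sum}
\langle x+y,z\rangle\ge\langle x,z\rangle+\langle y,z\rangle,
\qquad \rho(x+z,y+z)\le\rho(x,y).
\end{equation}
To get the first inequality, subtract \eqref{eq-cn} from the same relation for $z=o$, which is an equality.
The second holds because the midpoints of $[z,x]$ and $[z,y]$ are at distance at most $\frac12\rho(x,y)$.

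\subsection{Parabolic subspaces}
Let $R$ be a residue of $\Delta$ of type $K\subset S$. It is a building of type $(W_{K},K)$.
The set $[R]$ of all elements of ${\mathcal G}$ which are faces of chambers of $R$ is a {\it parabolic subspace of type $K$}.
It is naturally identified with the Grassmannian of type $J\cap K$ of $R$, and its {\it apartments} are those of this Grassmannian.
In a suitable chart, such an apartment is $P_{K}=W_{K}\lambda$.

Write $\lambda=\lambda_{K}+\mu$, where $\lambda_{K}$ lies in the span of $\{\alpha_{s}:s\in K\}$ and $\mu$ is orthogonal to this span.
Then $\lambda_{K}$ plays the role of $\lambda$ for $R$, and $P_{K}=\mu+W_{K}\lambda_{K}$.
We give $P_{K}$ the graph structure of $W_{K}\lambda_{K}$.
Any two elements of $[R]$ lie in one of its apartments.
Therefore their distance in $Z$ equals their distance in the cone over $R$.

A non-empty set $K$ is {\it admissible} if each of its connected components meets $J$, and $J\cap K$ is invariant under conjugation by $w_{K}$.
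In this case $w_{K}\lambda_{K}=-\lambda_{K}$, and the vertices $\mu+v$ and $\mu-v$ of $P_{K}$ are called {\it opposite}.
Two elements of ${\mathcal G}$ are {\it $K$-opposite} if they belong to a parabolic subspace $[R]$ of type $K$ and are opposite in $R$.
Equivalently, they are $\mu+\lambda_{K}$ and $\mu-\lambda_{K}$ in some chart.
The set $S$ is admissible if and only if $J^{*}=J$.

\section{Apartments of self-opposite Grassmannians}

\subsection{Main result}

\begin{theorem}\label{theorem1}
Let ${\mathcal G}$ be the Grassmannian of type $J$ of a spherical building.
\begin{enumerate}
\item[{\rm (1)}] Let $K$ be admissible. Suppose that $f:P_{K}\to{\mathcal G}$ sends adjacent vertices to adjacent or equal elements, and opposite vertices to $K$-opposite elements.
Then $f$ is a bijection onto an apartment in a parabolic subspace of type $K$.
\item[{\rm (2)}] If $J^{*}=J$ then the apartments of ${\mathcal G}$ are precisely the images of isometric embeddings of $P$ in $\Gamma$.
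\end{enumerate}
\end{theorem}

\begin{rem}{\rm
Let ${\mathcal G}$ be a dual polar space of rank $n$ and let $K$ consist of the last $m\le n$ nodes.
Then $K$ is admissible, $P_{K}=H_{m}$, and two elements are $K$-opposite exactly when they are at distance $m$ in $\Gamma$.
So the first part gives \cite[Theorem 2]{Pankov2}, with distances prescribed only on edges and on antipodal pairs.
For $J=S$, the second part is the characterization of apartments in the chamber graph of a spherical building.
}\end{rem}

\subsection{Lemmas}
We write $\Av_{w}$ for the average over $w\in W$, and put $r=|\lambda|$.
For a mapping $f$ of $P$ to a metric space $(Y,\rho)$ define
$$\delta(u,v)=\bigl(\Av_{w}\,\rho(f(wu),f(wv))^{2}\bigr)^{1/2}.$$

\begin{lemma}\label{lemma1}
Suppose that $Y$ is a {\rm CAT(0)} space and $\rho(f(u),f(v))\le 2$ for all adjacent $u,v\in P$.
Then $\delta(u,v)\le|u-v|$ for all $u,v\in P$.
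\end{lemma}

\begin{proof}
The product of $|W|$ copies of $Y$ with the normalized $\ell^{2}$-metric is a CAT(0) space.
The function $\delta$ is the pull-back of this metric under $v\mapsto(f(wv))_{w\in W}$.
Thus $\delta$ satisfies Ptolemy's inequality. It is also $W$-invariant, and $\delta\le 2$ on edges.

Let $L$ be the maximum of $\delta(a,b)/|a-b|$ over distinct $a,b\in P$.
By invariance, it is attained at a pair with $a=\lambda$.
Applying an element of $W_{S\setminus J}$, we can also assume that $\langle b,\alpha_{t}\rangle\ge0$ for all $t\not\in J$.
Since $\lambda$ is the only point of $P$ in the closed fundamental chamber, there is $s\in J$ with $\langle b,\alpha_{s}\rangle<0$.
Then $sb=b+c\alpha_{s}$ with $c>0$, and
$$|\lambda-b|^{2}-|\lambda-sb|^{2}=2\langle\lambda,sb-b\rangle=2c.$$
We have $\delta(s\lambda,sb)=\delta(\lambda,b)$ and $\delta(s\lambda,b)=\delta(\lambda,sb)$. So Ptolemy's inequality gives
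$$L^{2}|\lambda-b|^{2}=\delta(\lambda,b)^{2}\le\delta(\lambda,sb)^{2}+\delta(\lambda,s\lambda)\,\delta(b,sb)
\le L^{2}|\lambda-sb|^{2}+2Lc.$$
Hence $2cL^{2}\le 2cL$ and $L\le1$.
\end{proof}

\begin{lemma}\label{lemma2}
In the situation of Lemma \ref{lemma1}, suppose that $P=-P$ and $\rho(f(v),f(-v))=2r$ for all $v\in P$.
Then all segments $[f(v),f(-v)]$ have the same midpoint, and for all $u,v\in P$ we have
$$\delta(u,v)=|u-v|,\qquad \rho(f(u),f(v))^{2}+\rho(f(u),f(-v))^{2}=4r^{2}.$$
\end{lemma}

\begin{proof}
Let $m_{v}$ be the midpoint of $[f(v),f(-v)]$. By \eqref{eq-cn},
\begin{align}
\rho(f(u),m_{v})^{2}&\le\tfrac12\rho(f(u),f(v))^{2}+\tfrac12\rho(f(u),f(-v))^{2}-r^{2},\label{eq-m1}\\
\rho(m_{u},m_{v})^{2}&\le\tfrac12\rho(f(u),m_{v})^{2}+\tfrac12\rho(f(-u),m_{v})^{2}-r^{2}.\label{eq-m2}
\end{align}
We average \eqref{eq-m1} over the pairs $(wu,wv)$ and use Lemma \ref{lemma1}:
\begin{align*}
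\Av_{w}\,\rho(f(wu),m_{wv})^{2}&\le\tfrac12\delta(u,v)^{2}+\tfrac12\delta(u,-v)^{2}-r^{2}\\
&\le\tfrac12|u-v|^{2}+\tfrac12|u+v|^{2}-r^{2}=r^{2}.
\end{align*}
The same holds with $-u$ in place of $u$.
The average of \eqref{eq-m2} now gives $\Av_{w}\,\rho(m_{wu},m_{wv})^{2}\le0$.
Therefore $m_{u}=m_{v}$, and all the inequalities used are equalities.
In particular, $\delta(u,v)=|u-v|$.
The last assertion is \eqref{eq-m1} with equality, since $\rho(f(u),m_{v})=r$.
\end{proof}

\begin{lemma}\label{lemma3}
Let $J^{*}=J$. Suppose that $f:P\to{\mathcal G}$ satisfies $\rho(f(u),f(v))\le2$ for adjacent $u,v$ and $\rho(f(v),f(-v))=2r$ for all $v$.
Then $f$ is a bijection onto an apartment of ${\mathcal G}$.
\end{lemma}

\begin{proof}
Since $|f(v)|=r$ for all $v$, we have $f(v)+f(-v)=o$.
Consider the real vector space ${\mathbb R}^{P}$ with basis $\varepsilon_{v}$, $v\in P$, and the symmetric bilinear form
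$$\beta(\varepsilon_{u},\varepsilon_{v})=\langle f(u),f(v)\rangle=r^{2}-\tfrac12\rho(f(u),f(v))^{2}.$$
Lemma \ref{lemma2} says that
\begin{equation}\label{eq-beta}
\beta(\varepsilon_{u},\varepsilon_{v}+\varepsilon_{-v})=0,\qquad
\Av_{w}\,\beta(\varepsilon_{wu},\varepsilon_{wv})=\langle u,v\rangle.
\end{equation}

{\it Step 1: $\beta$ is positive semidefinite.}
Call $(x,a)\in Z\times{\mathbb R}^{P}$ a {\it linked pair} if it is obtained from $(o,0)$ by finitely many moves
$$(x,a)\mapsto(x+tf(v),\,a+t\varepsilon_{v}),\qquad t\ge0,\;v\in P.$$
For such a pair, \eqref{eq-sum} gives $\langle x,f(v)\rangle\ge\beta(a,\varepsilon_{v})$ for all $v$. It also gives
$$\langle x,f(v)\rangle+\langle x,f(-v)\rangle\le\langle x,o\rangle=0=\beta(a,\varepsilon_{v})+\beta(a,\varepsilon_{-v}).$$
Hence $\langle x,f(v)\rangle=\beta(a,\varepsilon_{v})$.
Induction on the number of moves now shows that $|x|^{2}=\beta(a,a)$, and that $\langle x,y\rangle\ge\beta(a,b)$ for every linked pair $(y,b)$.
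Consequently,
\begin{equation}\label{eq-lip}
\rho(x,y)^{2}\le\beta(a-b,a-b).
\end{equation}
Every vector with non-negative coordinates occurs in a linked pair, and every vector is a difference of two such vectors. This proves the claim.

{\it Step 2: $\beta(\varepsilon_{u},\varepsilon_{v})=\langle u,v\rangle$.}
Let $\pi:{\mathbb R}^{P}\to E$ be the linear surjection with $\pi(\varepsilon_{v})=v$.
Let $W$ act on ${\mathbb R}^{P}$ by permuting the basis.
If $\pi(a)=0$ then $\Av_{w}\,\beta(wa,wa)=0$ by \eqref{eq-beta}, so $a$ is in the radical of $\beta$ by Step 1.
Thus $\beta$ is the pull-back of a form $\bar\beta$ on $E$.

We have $\bar\beta(v,v)=r^{2}$.
For adjacent $u,v$, the equality $\delta(u,v)=2$ forces $\rho(f(u),f(v))=2$, that is, $\bar\beta(u,v)=\langle u,v\rangle$.
Since $v$ and its neighbours span $E$, we get $\bar\beta(\cdot,v)=\langle\cdot,v\rangle$ for every $v\in P$.

{\it Step 3: $f$ extends to an isometric embedding of $E$.}
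As $P=-P$, every vector of $E$ equals $\pi(a)$ for some linked pair $(x,a)$.
By \eqref{eq-lip} and Step 2, the rule $\Phi(\pi(a))=x$ defines a $1$-Lipschitz mapping $\Phi:E\to Z$.
It satisfies
$$|\Phi(h)|=|h|,\qquad \Phi(h+tv)=\Phi(h)+tf(v)\quad(t\ge0,\;v\in P).$$
In particular, $\Phi$ extends $f$. Repeated use of the second inequality in \eqref{eq-sum} shows that
$$\rho(\Phi(h+g),\Phi(h'+g))\le\rho(\Phi(h),\Phi(h'))$$
for all $g,h,h'\in E$.
Taking $g=-h'$, we obtain $|h-h'|\le\rho(\Phi(h),\Phi(h'))$.
So $\Phi$ is isometric. Since $\Phi(0)=o$, it commutes with multiplication by positive scalars.

{\it Step 4: $\Phi(E)$ lies in a flat.}
This is a known property of buildings (cf. \cite{KL}), and we include the argument.
The space $Z$ is partitioned into open simplicial cones.
Choose $h$ such that the cone $\sigma$ containing $\Phi(h)$ has the largest possible dimension.
Every point sufficiently close to $\Phi(h)$ lies in $\sigma$ or in a cone of larger dimension.
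So $\Phi$ embeds an open ball $B$ about $h$ isometrically in $\sigma$.
A flat $F$ containing $\Phi(h)$ and $\Phi(-h)$ contains $\sigma$.
Then $\Phi^{-1}(F)$ is a convex cone containing $B$ and $-h$, and hence it is $E$.

Thus $f$ is an injection of $P$ into the apartment $F\cap{\mathcal G}$, which has $|P|$ elements.
\end{proof}

\begin{lemma}\label{lemma4}
If $J^{*}=J$ then $d(v,u)<d(v,-v)$ for all $u,v\in P$ with $u\ne-v$.
\end{lemma}

\begin{proof}
We can assume that $v=\lambda$.
The distance $d(\lambda,w\lambda)$ is the least number of letters from $J$ in a word representing $w$.
By the deletion property, this minimum is attained on a reduced word.
Let $D=d(\lambda,-\lambda)$, and let $s_{1}\cdots s_{N}$ be a reduced word for $w_{0}$ with $D$ letters from $J$.
Then $s_{2}\cdots s_{N}s_{1}^{*}$ is another such word.
Every $s\in J$ occurs among the $s_{i}$ and can be moved to the first place by repeating this operation.
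So $sw_{0}$ has a reduced word with $D-1$ letters from $J$.

Let $u=w\lambda\ne-\lambda$.
Then $ww_{0}\not\in W_{S\setminus J}$, so $s\le ww_{0}$ in the Bruhat order for some $s\in J$.
Multiplication by $w_{0}$ reverses this order, whence $w\le sw_{0}$.
By the subword property \cite[Chapter 2]{BB}, $w$ is represented by a word with at most $D-1$ letters from $J$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem1}}
(1) We apply Lemma \ref{lemma2} to the group $W_{K}$, the orbit $W_{K}\lambda_{K}$ and the mapping $v\mapsto f(\mu+v)$ into $Z$.
It shows that the images of all opposite pairs have a common midpoint $m$.
For every $x\in f(P_{K})$ there is therefore a chart in which $x$ is $\lambda$ and $m$ is $\mu$.

The inverse of the Gram matrix of simple roots of an irreducible finite Coxeter system has positive entries.
Since every component of $K$ meets $J$, it follows that $\lambda_{K}=\sum_{s\in K}c_{s}\alpha_{s}$ with all $c_{s}>0$.
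For $t\not\in K$ we get
$$\langle\mu,\alpha_{t}\rangle=\langle\lambda,\alpha_{t}\rangle-\sum_{s\in K}c_{s}\langle\alpha_{s},\alpha_{t}\rangle\ge0.$$
Equality holds exactly for $t\in K'$, where $K'$ consists of the elements of $S\setminus(J\cup K)$ commuting with all of $K$.
Thus $\mu$ lies in the open face of the fundamental chamber whose stabilizer is $W_{K\cup K'}$.
The chambers containing $m$ form a residue $R'$ of type $K\cup K'$, and $f(P_{K})\subset[R']$.

Let $R\subset R'$ be a residue of type $K$.
As $K'$ commutes with $K$, every chamber of $R'$ is joined to a chamber of $R$ by a gallery with types in $K'$.
Such a gallery does not change the face of type $J$, so $[R']=[R]$.
By Subsection 2.4, $f$ satisfies the hypotheses of Lemma \ref{lemma3} for the building $R$. This proves (1).

(2) Let $f$ be an isometric embedding of $P$ in $\Gamma$, and let $v\in P$.
The elements $f(v)$ and $f(-v)$ lie in a common apartment, which is an isometric copy of $P$.
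Their distance is $d(v,-v)$, so they are opposite by Lemma \ref{lemma4}.
Now (1) applies with $K=S$. The converse was noted in Subsection 2.2.
\qed

\section{Application of Theorem \ref{theorem1}}

\subsection{Classification}
From now on $\Delta$ is thick, irreducible and of rank at least three, and $J$ is a single node.
By \cite{Tits}, a building of type $\textsf{A}_{n-1}$ comes from an $n$-dimensional vector space over a division ring.
A building of type $\textsf{D}_{n}$, $n\ge4$, or $\textsf{E}_{6}$ is determined by a field ${\mathbb F}$.
We use Bourbaki's numbering of nodes.

\begin{theorem}\label{theorem2}
The Grassmannian ${\mathcal G}$ is metrically rigid except in the following cases, in each of which it is not:
\begin{enumerate}
\item[{\rm (1)}] ${\mathcal G}$ consists of the $k$-dimensional subspaces of an $n$-dimensional vector space and $n\ne2k$;
\item[{\rm (2)}] ${\mathcal G}$ is a half-spin Grassmannian of type $\textsf{D}_{n}$, $n\ge5$ is odd and $|{\mathbb F}|>2$;
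\item[{\rm (3)}] ${\mathcal G}$ corresponds to node $1$ or $6$ of $\textsf{E}_{6}$ and $|{\mathbb F}|>2$.
\end{enumerate}
In cases {\rm (2)} and {\rm (3)}, every isometric copy of $P$ which is not an apartment lies in a parabolic subspace of type $\textsf{D}_{n-1}$ or $\textsf{D}_{5}$, respectively.
\end{theorem}

\subsection{Half-spin Grassmannians}
Let $n\ge5$ be odd.
Let $V$ be the vector space over ${\mathbb F}$ with basis $e_{\pm1},\dots,e_{\pm n}$ and quadratic form $\sum_{i>0}x_{i}x_{-i}$.
In this subsection all dimensions are linear, and points are $1$-dimensional singular subspaces.
The Grassmannian ${\mathcal G}$ is one of the two families of $n$-dimensional totally singular subspaces, and
$$2d(X,Y)=n-\dim(X\cap Y).$$
The parabolic subspaces of type $\textsf{D}_{n-1}$ are the sets $[q\rangle$ of all elements containing a point $q$.

We identify $P$, the half-cube graph $\frac12H_{n}$, with the apartment ${\mathcal A}$ formed by the coordinate subspaces in ${\mathcal G}$.
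For $X\in{\mathcal A}$ we write $i\in X$ instead of $e_{i}\in X$.
If $k\in X$ then $X^{k}$ denotes the subspace obtained by changing the signs of all indices of $X$ except $k$.
Since $n$ is odd, $X^{k}\in{\mathcal A}$.

\begin{lemma}\label{lemma5}
If the image of an isometric embedding $f:{\mathcal A}\to{\mathcal G}$ is not an apartment, then it lies in some $[q\rangle$.
Such embeddings exist if and only if $|{\mathbb F}|>2$.
\end{lemma}

\begin{proof}
The embedding $f$ preserves the dimensions of pairwise intersections.
The set $K$ of type $\textsf{D}_{n-1}$ is admissible, and two elements are $K$-opposite exactly when they meet in a point.
We apply Theorem \ref{theorem1} to ${\mathcal A}\cap[\langle e_{i}\rangle\rangle$ for each $i$.
This gives points $q_{i}$ such that $q_{i}\subset f(X)$ whenever $i\in X$. In particular,
$$f(X)\cap f(X^{k})=q_{k}.$$

Suppose that $q_{i}=q_{j}$ for some $j\ne\pm i$.
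For $k\ne\pm i,\pm j$ choose $X\in{\mathcal A}$ containing $i,-j,k$.
Then $q_{i}\subset f(X)$ and $q_{j}\subset f(X^{k})$, so $q_{k}=q_{i}$.
Every element of ${\mathcal A}$ contains $k$ or $-k$, and hence $f({\mathcal A})\subset[q_{i}\rangle$.

Now suppose that $q_{i}\ne q_{j}$ whenever $j\ne\pm i$.
If $j\not\in X$, choose $k\in X$ distinct from $-j$.
Then $q_{j}\subset f(X^{k})$ and $q_{j}\ne q_{k}$, so $q_{j}\not\subset f(X)$. Thus
\begin{equation}\label{eq-q}
q_{j}\subset f(X)\iff j\in X.
\end{equation}
For distinct $i,l\in X$ let $X_{il}$ be obtained from $X$ by changing the signs of $i$ and $l$.
By \eqref{eq-q} applied to $X_{il}$, the point $q_{i}$ is not in the span of the $q_{t}$ with $t\in X\setminus\{i,l\}$.
So any $n-1$ of the points $q_{t}$, $t\in X$, are independent.
It follows that the $(n-2)$-dimensional subspace $f(X)\cap f(X_{il})$ is spanned by $n-2$ of them.

For distinct $i,l,i',l'\in X$, the intersection of $f(X_{il})$ and $f(X_{i'l'})$ has dimension $n-4$.
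Hence $f(X)\cap f(X_{il})$ and $f(X)\cap f(X_{i'l'})$ span $f(X)$.
So $f(X)$ is spanned by the $q_{t}$, $t\in X$.

We finish this case as in \cite{Pankov2}. We have $q_{i}\perp q_{j}$ for $i\ne-j$.
If also $q_{-j}\perp q_{j}$, then $q_{j}$ is orthogonal to every $f(X)$ and so lies in every $f(X)$, contrary to \eqref{eq-q}.
Thus the $q_{i}$ form a frame and $f({\mathcal A})$ is an apartment.
The first assertion is proved.

Let ${\mathbb F}={\mathbb F}_{2}$ and suppose that $f({\mathcal A})\subset[q\rangle$.
The subspaces $f(X)/q$ belong to one family of maximal totally singular subspaces of $q^{\perp}/q$.
They are represented by pure spinors in a half-spin module of dimension $2^{n-2}$.
By \cite[III.2.4]{Chevalley}, there is a bilinear form which is non-zero on two pure spinors exactly when the corresponding subspaces have zero intersection.
Let $N$ be the Gram matrix of our $2^{n-1}$ spinors. Its rank is at most $2^{n-2}$.

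The entry of $N$ at $(X,Y)$ is $1$ if $\dim(X\cap Y)=1$, and $0$ otherwise.
So $N=g_{1}+\dots+g_{n}$, where $g_{k}$ is the matrix of the permutation of ${\mathcal A}$ changing the signs of all indices except $\pm k$.
The $g_{k}$ are commuting involutions, and therefore $N^{2}=nI=I$ over ${\mathbb F}_{2}$.
Thus $N$ has rank $2^{n-1}$, a contradiction.

Finally, let $|{\mathbb F}|>2$.
There are non-zero scalars $c_{1},\dots,c_{n}$ with sum zero.
Then $p=\sum_{i>0}(e_{i}+c_{i}e_{-i})$ is singular and is not orthogonal to any basis vector.
For $X\in{\mathcal A}$ put
$$X'=(X\cap p^{\perp})+\langle p\rangle.$$
This is a maximal totally singular subspace of the other family.
For $X,Y\in{\mathcal A}$ the dimension of $X\cap Y$ is odd, so $X\cap Y$ contains some $e_{i}$.
Hence $X\cap Y\not\subset p^{\perp}$. Also $p\not\in X+Y$, because $X+Y\subset e_{i}^{\perp}$.
It follows that
$$X'\cap Y'=(X\cap Y\cap p^{\perp})+\langle p\rangle$$
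has the same dimension as $X\cap Y$.
Composing $X\mapsto X'$ with the transposition of $e_{1}$ and $e_{-1}$, we get an isometric embedding of ${\mathcal A}$ in ${\mathcal G}$.
All elements of its image contain a common point, so the image is not an apartment.
\end{proof}

\subsection{Points in type $\textsf{E}_{6}$}
The vertices of types $1,3,4,6$ of a building of type $\textsf{E}_{6}$ are called points, lines, planes and symps.
We need the following standard facts (see \cite{Cohen,Shult}). Dimensions are now projective.
\begin{enumerate}
\item[(E1)] Every symp is a subspace isomorphic to the polar space of type $\textsf{D}_{5}$ over ${\mathbb F}$.
Two non-collinear points lie in a unique symp, and it contains all points collinear to both of them.
\item[(E2)] The residue of a point $x$ is of type $\textsf{D}_{5}$ over ${\mathbb F}$.
The symps through $x$ are the points of its polar space, and two non-collinear ones meet only in $x$.
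The lines through $x$ form a half-spin Grassmannian.
Two distinct such lines $xy$ and $xz$ are adjacent in it if and only if they are coplanar, and this happens if and only if $y$ and $z$ are collinear.
\item[(E3)] If a point $x$ is opposite to a symp $\xi$, then no point of $\xi$ is collinear to $x$.
Otherwise, $\xi$ contains a $4$-dimensional singular subspace whose points are all collinear or equal to $x$.
\end{enumerate}

The points of an apartment form the Schl\"afli graph $\Sigma$, the complement of the collinearity graph of the generalized quadrangle of order $(2,4)$.
The lines and planes of the apartment are the edges and triangles of $\Sigma$.
Its $27$ symps correspond to the sets of ten non-neighbours of a vertex, and these sets are frames.
Any two such sets intersect, and any two vertices lie in one of them.

The neighbours of a vertex $a$ induce $\frac12H_{5}$.
This graph has ten {\it facets} $\frac12H_{4}$, each consisting of two non-adjacent vertices and their six common neighbours, which form an octahedron.
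For each non-neighbour $b$ of $a$, the common neighbours of $a$ and $b$ form a facet, and all facets arise in this way.
Non-adjacent $b,b'$ give disjoint facets, while adjacent $b,b'$ give facets sharing four vertices.

\begin{lemma}\label{lemma6}
Let $g$ be an isometric embedding of $\Sigma$ in the collinearity graph of points.
If its image is not an apartment, then it lies in a symp.
Such embeddings exist if and only if $|{\mathbb F}|>2$.
\end{lemma}

\begin{proof}
Fix $a\in\Sigma$ and put $x=g(a)$.
The lines $xg(c)$, where $c$ is a neighbour of $a$, are distinct.
Indeed, for distinct neighbours $c,c'$ there is a third neighbour $c''$ adjacent to $c$ and not to $c'$.
The point $g(c'')$ is collinear to all points of $xg(c)$, but not to $g(c')$.
By (E2), these lines form an induced copy of $\frac12H_{5}$ in a half-spin Grassmann graph.
The copy is isometric, since its diameter is $2$.

If this copy is not an apartment, then Lemma \ref{lemma5} shows that $|{\mathbb F}|>2$ and that all the lines lie in one symp.
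Every non-neighbour of $a$ is adjacent to two non-adjacent neighbours of $a$.
So this symp contains $g(\Sigma)$ by (E1).

Suppose that the copy comes from an apartment $\Omega_{x}$ of the residue of $x$.
We show that $g(\Sigma)$ is an apartment.
For a non-neighbour $b$ of $a$, let $\xi_{b}$ be the symp through $x$ and $g(b)$.
It contains the eight lines corresponding to a facet, and so it belongs to $\Omega_{x}$.
If $b,b'$ are non-adjacent then their facets are disjoint, and $\xi_{b}\cap\xi_{b'}=\{x\}$ by (E2).

By (E1), the ten points $g(b)$ lie in a symp $\xi$.
If $\xi$ is not opposite to $x$, take the $4$-dimensional subspace from (E3).
Its points collinear to both $g(b)$ and $g(b')$ form at least a plane.
By (E1), this plane lies in $\xi_{b}\cap\xi_{b'}$, which is impossible.
So $\xi$ is opposite to $x$.

Take opposite chambers $C_{1},C_{2}$ of $\Omega_{x}$, and let $C_{3}$ be the projection of $C_{2}$ to the residue of $\xi$.
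Then $C_{1}$ is opposite to $C_{3}$ in $\Delta$, and $C_{2}$ lies on a minimal gallery between them.
The apartment $\Omega$ containing $C_{1}$ and $C_{3}$ therefore contains $\Omega_{x}$ and $\xi$.

The symps $\xi_{b}$ and $\xi$ share a point of $\Omega$.
They cannot share two points: by (E1) they would share a line, and in the polar space $\xi_{b}$ this line would contain a point collinear to $x$.
Hence $g(b)\in\Omega$.

Now let $c$ be a neighbour of $a$, and choose a non-neighbour $b$ of $a$ adjacent to $c$.
The line $xg(c)$ belongs to $\Omega$ and lies in $\xi_{b}$. Let $y\ne x$ be its second point in $\Omega$.
In the frame of $\xi_{b}$ defined by $\Omega$, only $x$ is non-collinear to $g(b)$.
So both $y$ and $g(c)$ are collinear to $g(b)$, while $x$ is not.
This forces $g(c)=y$. Thus $g(\Sigma)$ is the point set of $\Omega$.

It remains to construct an embedding in a symp when $|{\mathbb F}|>2$.
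We use the usual model of the $27$-dimensional module by triples of $3\times3$ matrices \cite{Aschbacher,McCrimmon}.
The points are spanned by the non-zero triples $(A,B,C)$ with
$$A^{\#}=BC,\qquad B^{\#}=CA,\qquad C^{\#}=AB,$$
where $\#$ denotes the adjugate.
Symps are represented by certain linear functionals, and a point is opposite to a symp exactly when the functional does not vanish on it.
The coordinate vectors and coordinate functionals are the points and symps of an apartment, whose point set we identify with $\Sigma$.

Let $U$ be the all-ones matrix and $A=I+tU$, so that $\det A=1+3t$.
If this determinant is non-zero, put
$$C=(\det A)A^{-2}=\frac{(1+3t)^{2}I-t(2+3t)U}{1+3t}.$$
Then $(A,A,C)$ spans a point $x$. All $27$ coordinates of $x$ are non-zero provided that
$$t(1+t)(1+3t)(2+3t)(1+4t+6t^{2})\ne0.$$
In every characteristic this is a non-zero polynomial of degree at most $6$.
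So a suitable $t$ exists if $|{\mathbb F}|\ge7$.
We take $t=1$ in ${\mathbb F}_{3}$, any $t\ne0,1$ in ${\mathbb F}_{4}$, and $t=2$ in ${\mathbb F}_{5}$.

The point $x$ is opposite to all symps of the apartment.
For $a\in\Sigma$ let $h(a)$ be the symp through $x$ and $a$.
Any two vertices of $\Sigma$ lie in a symp $\eta$ of the apartment.
The projection from the residue of $\eta$ to the residue of $x$ is an isomorphism \cite[Theorem 3.28]{Tits}, and it sends $a\in\eta$ to $h(a)$.
Hence $h$ embeds $\Sigma$ as an induced subgraph in the collinearity graph of the polar space of symps through $x$.

This polar space is isomorphic to a symp, and $\Sigma$ has diameter $2$.
We therefore get an isometric embedding of $\Sigma$ whose image lies in a symp.
The image is not an apartment, since a symp through two non-collinear points of an apartment contains only ten of its points.
\end{proof}

\subsection{Lines in type $\textsf{E}_{6}$}
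Now ${\mathcal G}$ is the set of lines, and two distinct lines are adjacent when they are coplanar.
The vertices of $P$ are the edges $ab$ of $\Sigma$.
Two of them are adjacent when they lie in a common triangle.

\begin{lemma}\label{lemma7}
The Grassmannian of lines is metrically rigid.
\end{lemma}

\begin{proof}
First we show that the common neighbours of two disjoint lines $L,M$ contain no induced octahedron.
Each common neighbour is of the form $xy$ with $x\in L$, $y\in M$.
If $xy$ and $x'y'$ are adjacent then $x=x'$ or $y=y'$, since otherwise $L$ and $M$ would be coplanar.
Say $x=x'$. Then every common neighbour of $L,M,xy,xy'$ passes through $x$ and lies in the plane containing $xy$ and $M$.
So these common neighbours are mutually adjacent.
In an octahedron, however, two adjacent vertices have non-adjacent common neighbours.

Let $f$ be an isometric embedding of $P$ in $\Gamma$, and let $a\in\Sigma$.
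The edges through $a$ induce $\frac12H_{5}$.
By the above, the images of two non-adjacent edges through $a$ meet in a point.
Every line adjacent to both images passes through this point, since otherwise the images would be coplanar.
So the images of the eight edges in any facet have a common point.
Facets sharing four vertices give the same point.
Hence there is a point $g(a)$ lying on $f(ab)$ for all neighbours $b$ of $a$.

Let $a,b$ be adjacent.
They are the middle vertices of an induced path $c,a,b,e$ in $\Sigma$.
To see this in the generalized quadrangle, take $e$ collinear to $a$ and not to $b$, and take $c$ collinear to $b$ on a line through $e$ other than $ea$.
The edges $ac$ and $be$ are disjoint, and neither $a$ nor $c$ is adjacent to both $b$ and $e$.
So $d(ac,be)\ge3$.
By (E2), concurrent lines are at distance at most $2$.
Therefore $g(a)\ne g(b)$, and $f(ab)$ is the line $g(a)g(b)$.

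If $a,b$ are distinct and non-adjacent, take a common neighbour $c$.
The lines $f(ca)$ and $f(cb)$ are distinct and non-adjacent, so $g(a)$ and $g(b)$ are distinct and non-collinear by (E2).
Thus $g$ is an isometric embedding of $\Sigma$.
By Lemma \ref{lemma6}, it suffices to show that $g(\Sigma)$ is not contained in a symp.

Any two lines $L,M$ of a symp are at distance at most $3$.
Indeed, they are spanned by points of one frame.
Choose collinear or equal frame points $x\in L$ and $y\in M$.
Since the frame consists of five pairs, it has a point $z\not\in L\cup M$ collinear to all points of $L$ and $M$.
Consecutive lines in the sequence $L,xz,zy,M$ are adjacent or equal.

On the other hand, a quadrangle in the complement of $\Sigma$ gives two disjoint edges of $\Sigma$ with no adjacency between their ends.
Suppose that they are joined by a sequence $L_{0},L_{1},L_{2},L_{3}$ in $P$ whose consecutive terms are adjacent or equal.
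Then $L_{1}\cup L_{2}$ is a clique meeting both $L_{0}$ and $L_{3}$, which is impossible.
So these edges are at distance at least $4$, and their images do not lie in one symp.
\end{proof}

\subsection{Proof of Theorem \ref{theorem2}}
If the node is fixed by opposition, then ${\mathcal G}$ is metrically rigid by Theorem \ref{theorem1}.
The nodes moved by opposition are:
\begin{enumerate}
\item[$\bullet$] the nodes $k$ of $\textsf{A}_{n-1}$ with $2k\ne n$,
\item[$\bullet$] the two half-spin nodes of $\textsf{D}_{n}$ with $n$ odd,
\item[$\bullet$] the nodes $1,3,5,6$ of $\textsf{E}_{6}$.
\end{enumerate}

The first case is known \cite{Pankov1}, and we recall an example.
By duality, we can assume that $2k<n$.
Take $n-1$ independent vectors together with their sum.
Any $2k$ of these $n$ vectors are independent.
So the spans of the $k$-element subsets form an isometric copy of $P$.
They all lie in a hyperplane and do not form an apartment.

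The second case is Lemma \ref{lemma5}.
Nodes $1$ and $3$ of $\textsf{E}_{6}$ are covered by Lemmas \ref{lemma6} and \ref{lemma7}.
Nodes $6$ and $5$ reduce to them by the symmetry of the diagram.
\qed

\end{document}
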